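\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amssymb, indentfirst}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\conv}{\mathrm{conv}\,}
\newcommand{\clconv}{\overline{\mathrm{conv}}\,}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lma}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Krasnosel'skii type formula for evolution equations\\
by a single linear homotopy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the degree formula of \'{C}wiszewski and Kokocki for the equation $\dot u=-Au+F(u)$, where $-A$ generates a $C_0$ semigroup of strict contractions and $F$ is a locally Lipschitz map satisfying a set contraction condition. It is shown that, for small $t>0$, the line segment joining the translation operator $\Phi_t$ with $A^{-1}F$ is an admissible homotopy. No approximation of $F$ and no earlier case of the formula is needed. The argument covers $k$-set contractions and condensing maps at once, and it does not require the Banach space to be separable.
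\end{abstract}

\section{Introduction}

We study the autonomous evolution equation
$$
\dot u(t)=-Au(t)+F(u(t)),\quad t>0, \leqno{(P_{A,F})}
$$
in a Banach space $E$. Throughout the paper the linear operator $A:D(A)\to E$ and the map $F:E\to E$ are subject to the following conditions, in which $\beta$ is the Hausdorff measure of noncompactness.
\begin{itemize}
\item[\bf (H1)] $-A$ generates a $C_0$ semigroup $\{S(t)\}_{t\geq 0}$ with $\|S(t)\|\leq e^{-\omega t}$ for all $t\geq0$, where $\omega>0$.
\item[\bf (H2)] $F$ is locally Lipschitz and $\|F(x)\|\leq c(1+\|x\|)$ for all $x\in E$, where $c>0$.
\item[\bf (H3)] $\beta(F(\Omega))<\omega\beta(\Omega)$ for each bounded $\Omega\subset E$ with $\beta(\Omega)>0$.
\end{itemize}
In particular, (H3) holds in the \emph{$k$-set contraction case}, that is, when there is $k\in[0,\omega)$ with $\beta(F(\Omega))\leq k\beta(\Omega)$ for all bounded $\Omega$.

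Let $\Phi_t$ be the operator of translation along trajectories of $(P_{A,F})$. The Krasnosel'skii type formula says that
$$
\deg(I-\Phi_t,V)=\Deg(-A+F,V)\quad\mbox{for small } t>0,
$$
provided that $V$ is an open bounded set with no equilibria on its boundary. In finite dimensions it is due to Krasnosel'skii \cite{Kr}. Under the above assumptions, with $E$ separable, it is the main result of \'{C}wiszewski and Kokocki: see \cite[Th.~5.1]{CK} for the $k$-set contraction case and \cite[Th.~5.4]{CK} for (H3). (We use the numbering of the arXiv version.)

The proof in \cite{CK} deforms the differential equation. First $F$ is replaced by a compact map, with the help of fundamental sets and the theorems of Dugundji and Lasota--Yorke. Then $A$ is deformed to the identity, and finally the formula for compact vector fields from \cite{Cw1} is applied. This requires continuity and compactness results for equations whose generator depends on a parameter. The later versions on cones \cite{Cw2} and in fractional power spaces \cite{Ko}, both for compact semigroups, are also obtained by reduction to an earlier case.

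Here the equation stays fixed, and we work with the homotopy
$$
(x,\lma)\mapsto \lma\Phi_t(x)+(1-\lma)A^{-1}F(x).
$$
The main observation is that each of its fixed points can be written as $x=\int_0^\infty S(s)g(s)\dd s$, where the values of $g$ are convex combinations of values of $F$ on the trajectory of $x$ up to time $t$. As $t\to0^+$, this representation gives the compactness of such points, and it also shows that their limits are equilibria. The only property of the degree that we use is its homotopy invariance.

Several ingredients are borrowed. Linear homotopies are the classical tool in finite dimensions \cite{Kr}. Inverting $I-S(t)$ by a geometric series is a standard step in periodic problems (cf.~\cite{KOZ}), and partial sums of this series occur in the proof of \cite[Prop.~6.4]{CK}. Extracting a boundary equilibrium from a sequence of boundary fixed points is the scheme of \cite[Lemma~5.2]{CK}. None of these results is assumed below.

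Section 2 recalls the degree. In Section 3 we establish the required properties of $\Phi_t$, the compactness ones by an elementary covering lemma. The formula is proved in Section 4.

\section{Topological degree}

For a bounded set $\Omega\subset E$, the number $\beta(\Omega)$ is the infimum of all $r>0$ such that $\Omega$ has a finite $r$-net in $E$. It vanishes exactly on relatively compact sets. It is monotone and subadditive, and
$$
\beta(\clconv\Omega)=\beta(\Omega),\qquad
\beta(\Omega_1\cup\Omega_2)=\max\{\beta(\Omega_1),\beta(\Omega_2)\}.
$$
Also $\beta(L\Omega)\leq\|L\|\beta(\Omega)$ for bounded linear $L$ (see \cite{AKPRS}). A continuous map $G$, bounded on bounded sets, is \emph{condensing} if $\beta(G(\Omega))<\beta(\Omega)$ for all bounded $\Omega$ with $\beta(\Omega)>0$.

Let $V\subset E$ be open and bounded. For a condensing $G:\overline V\to E$ without fixed points on $\partial V$, we write $\deg(I-G,V)$ for the Nussbaum--Sadovskii degree (see \cite{AKPRS}, \cite{Nu}), which extends the degree for $k$-set contractions. It is homotopy invariant in the following sense. Suppose that $H:\overline V\times[0,1]\to E$ is continuous and bounded, that $\beta(H(\Omega\times[0,1]))<\beta(\Omega)$ whenever $\beta(\Omega)>0$, and that $H(x,\lma)\neq x$ on $\partial V\times[0,1]$. Then $\deg(I-H(\cdot,\lma),V)$ does not depend on $\lma$.

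If $H(\cdot,\lma)=\lma G_1+(1-\lma)G_0$, then $H(\Omega\times[0,1])\subset\conv(G_0(\Omega)\cup G_1(\Omega))$. This gives the special case we need.
\begin{itemize}
\item[\bf (D)] If $G_0,G_1:\overline V\to E$ are condensing and $x\neq\lma G_1(x)+(1-\lma)G_0(x)$ for all $(x,\lma)\in\partial V\times[0,1]$, then $\deg(I-G_0,V)=\deg(I-G_1,V)$.
\end{itemize}

By (H1) and the integral formula for the resolvent (see \cite[Ch.~1]{Pa}), $A$ is invertible and, for $y\in E$ and $t\geq0$,
\begin{equation}\label{inverse}
A^{-1}y=\int_0^\infty S(s)y\dd s=S(t)A^{-1}y+\int_0^tS(s)y\dd s.
\end{equation}
Thus $\|A^{-1}\|\leq1/\omega$, and $A^{-1}F$ is condensing by (H3). Its fixed points are exactly the zeros of $-A+F$. If none of them lies on $\partial V$, one defines
\begin{equation}\label{Deg}
\Deg(-A+F,V):=\deg(I-A^{-1}F,V).
\end{equation}

\begin{Rem}{\em
The definition in \cite{CK} uses $G_\nu:=(\nu I+A)^{-1}(\nu I+F)$ with an arbitrary $\nu\geq0$, and (\ref{Deg}) is the choice $\nu=0$. All choices agree by (D). Indeed, $\|(\nu I+A)^{-1}\|\leq 1/(\nu+\omega)$, so $G_\nu$ is condensing and the linear factor in
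$$
I-\lma G_\nu-(1-\lma)G_0=\big(I-\lma\nu(\nu I+A)^{-1}\big)(I-G_0)
$$
is invertible for $\lma\in[0,1]$.}
\end{Rem}

\section{Translation along trajectories for perturbed contraction semigroups}

A \emph{mild solution} of $(P_{A,F})$ starting at $x$ is a continuous function $u$ such that
\begin{equation}\label{mild}
u(t)=S(t)x+\int_0^tS(s)F(u(t-s))\dd s.
\end{equation}
We put $\Phi_t(x):=u(t)$ and $\Phi_{[0,t]}(\Omega):=\{\Phi_s(x)\,|\,s\in[0,t],\ x\in\Omega\}$.

\begin{Prop}\label{flow}
Assume {\em (H1)--(H3)}.
\begin{itemize}
\item[\rm (i)] {\em (Existence)} Each $x\in E$ is the initial value of exactly one mild solution on $[0,\infty)$, and $1+\|\Phi_t(x)\|\leq(1+\|x\|)e^{ct}$.
\item[\rm (ii)] {\em (Continuity)} The map $(t,x)\mapsto\Phi_t(x)$ is continuous on $[0,\infty)\times E$.
\item[\rm (iii)] {\em (Compactness)} For each $t>0$, the map $\Phi_t$ is condensing and
$$
\beta(\Phi_{[0,t]}(\Omega))=\beta(\Omega)\quad\mbox{for all bounded }\Omega\subset E.
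$$
\end{itemize}
\end{Prop}

Part (iii) rests on a lemma which will be used once more in Section 4. For nonempty bounded sets $\Omega,X\subset E$ and $t\in[0,\infty]$, let $R_t(\Omega,X)$ be the set of all points
\begin{equation}\label{reach}
S(t)x+\int_0^tS(s)g(s)\dd s,
\end{equation}
where $x\in\Omega$ and $g$ is a piecewise continuous function with values in $X$. For $t=\infty$ we read $S(t)$ and $e^{-\omega t}$ as $0$.

\begin{Lem}\label{cover}
For every nonempty $J\subset[0,\infty]$,
$$
\beta\Big(\bigcup_{t\in J}R_t(\Omega,X)\Big)\leq
\sup_{t\in J}\Big(e^{-\omega t}\beta(\Omega)+(1-e^{-\omega t})\frac{\beta(X)}{\omega}\Big).
$$
\end{Lem}

\noindent{\bf Proof.} Denote the right-hand side by $b$ and fix $\eps>0$. Choose a finite set $N\subset E$ which is both a $(\beta(\Omega)+\eps)$-net for $\Omega$ and a $(\beta(X)+\omega\eps)$-net for $X$. Let $p:E\to N$ send each point to a nearest point of $N$. Ties are settled by a fixed ordering of $N$, so $p$ is Borel measurable. The set
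$$
K:=\clconv\{e^{\omega s/2}S(s)y\,|\,s\geq0,\ y\in N\}
$$
is compact and contains $0$, because each of the finitely many curves $s\mapsto e^{\omega s/2}S(s)y$ is continuous and tends to $0$ as $s\to\infty$.

Take a point (\ref{reach}) with $t\in J$. Since $S(s)N\subset e^{-\omega s/2}K$, and $K$ is a closed convex set containing $0$, we have
$$
S(t)p(x)+\int_0^tS(s)p(g(s))\dd s\ \in\ K+\frac{2}{\omega}K.
$$
By (H1), the distance from this point to (\ref{reach}) is at most
$$
e^{-\omega t}(\beta(\Omega)+\eps)+\frac{1-e^{-\omega t}}{\omega}(\beta(X)+\omega\eps)\leq b+\eps.
$$
So the whole union lies within distance $b+\eps$ of a compact set, and its measure of noncompactness is at most $b+\eps$. Let $\eps\to0$. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{flow}.} Parts (i) and (ii) are classical (cf.~\cite[Ch.~6]{Pa}), and we recall the argument.

(i) The contraction principle gives a unique local solution $u$. By (H1) and (H2), $1+\|u(t)\|\leq1+\|x\|+c\int_0^t(1+\|u(s)\|)\dd s$, so the stated bound follows from the Gronwall inequality. Suppose that the maximal interval of existence $[0,\tau)$ is finite. Then $F\circ u$ is bounded, and by dominated convergence $u(t)=S(t)x+\int_0^tS(t-s)F(u(s))\dd s$ has a limit as $t\to\tau^-$. Hence $u$ can be continued beyond $\tau$, which is impossible.

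(ii) Fix $x_0\in E$ and $T>0$. Being locally Lipschitz, $F$ has a Lipschitz constant $L$ on some $r$-neighborhood of the compact set $\Phi_{[0,T]}(\{x_0\})$. Let $\|x-x_0\|<re^{-LT}$. The Gronwall inequality gives
$$
\|\Phi_t(x)-\Phi_t(x_0)\|\leq e^{LT}\|x-x_0\|<r
$$
for $t\leq T$ as long as the trajectory of $x$ stays in that neighborhood, and therefore on all of $[0,T]$. Together with the continuity of $t\mapsto\Phi_t(x_0)$, this proves (ii).

(iii) Let $\Omega$ be nonempty and bounded. The set $W:=\Phi_{[0,t]}(\Omega)$ contains $\Omega$ and is bounded by (i). By (\ref{mild}), $\Phi_s(\Omega)\subset R_s(\Omega,F(W))$ for $s\in[0,t]$. Lemma \ref{cover} with $J=[0,t]$ yields
$$
\beta(W)\leq\max\{\beta(\Omega),\ \beta(F(W))/\omega\}.
$$
If $\beta(W)>\beta(\Omega)$, then by (H3) both numbers on the right are smaller than $\beta(W)$, which is absurd. Hence $\beta(W)=\beta(\Omega)$. If $\beta(\Omega)>0$, then Lemma \ref{cover} with $J=\{t\}$ and (H3) give
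\begin{equation}\label{condensing}
\beta(\Phi_t(\Omega))\leq e^{-\omega t}\beta(\Omega)+(1-e^{-\omega t})\frac{\beta(F(W))}{\omega}<\beta(\Omega).
\end{equation}
Thus $\Phi_t$ is condensing. \hfill$\square$

\begin{Rem}{\em
In the $k$-set contraction case, the first inequality in (\ref{condensing}) shows that $\Phi_t$ is a set contraction with constant $e^{-\omega t}+(1-e^{-\omega t})k/\omega<1$. Since $A^{-1}F$ is one with constant $k/\omega$, the degree for $k$-set contractions then suffices for the whole paper. Condensing properties of translation operators are well known (see \cite{Ba}, \cite{KOZ}). For separable $E$, the smaller constant $e^{(k-\omega)t}$ is obtained in \cite[Prop.~4.1]{CK} from a theorem on moving $\beta$ under the integral sign. We need neither that constant nor that theorem.}
\end{Rem}

\section{Krasnosel'skii type degree formula}

The following theorem contains Theorems 5.1 and 5.4 of \cite{CK}. (In the latter, the absence of fixed points is printed for $\overline V$ and is meant for $\partial V$.)

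\begin{Th}\label{main}
Let $E$ be any Banach space and assume {\em (H1)--(H3)}. Let $V\subset E$ be an open bounded set with $0\notin(-A+F)(\partial V\cap D(A))$. Then there is $\overline t>0$ such that, for each $t\in(0,\overline t]$, the condensing map $\Phi_t$ has no fixed points on $\partial V$ and
$$
\deg(I-\Phi_t,V)=\Deg(-A+F,V).
$$
\end{Th}

\begin{Lem}\label{repr}
Let $t>0$, $\lma\in[0,1]$ and $x=\lma\Phi_t(x)+(1-\lma)A^{-1}F(x)$. Then
$$
x=\int_0^\infty S(s)g(s)\dd s
$$
for some piecewise continuous $g:[0,\infty)\to\conv F(\Phi_{[0,t]}(\{x\}))$.
\end{Lem}

\noindent{\bf Proof.} Put $z:=x-A^{-1}F(x)$, so that $z=\lma(\Phi_t(x)-A^{-1}F(x))$. Subtracting (\ref{inverse}) with $y=F(x)$ from (\ref{mild}) and multiplying by $\lma$, we get
$$
z=\lma S(t)z+\lma\int_0^tS(s)\big[F(\Phi_{t-s}(x))-F(x)\big]\dd s.
$$
Since $\|\lma S(t)\|<1$, the Neumann series gives
$$
z=\sum_{j=0}^\infty\lma^{j+1}\int_0^tS(jt+s)\big[F(\Phi_{t-s}(x))-F(x)\big]\dd s.
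$$
Add $A^{-1}F(x)=\int_0^\infty S(s)F(x)\dd s$ to both sides. The assertion follows with
$$
g(jt+s):=\lma^{j+1}F(\Phi_{t-s}(x))+(1-\lma^{j+1})F(x)
$$
for $s\in[0,t)$ and $j=0,1,2,\ldots$ \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} The maps $\Phi_t$ and $A^{-1}F$ are condensing. By (D) and (\ref{Deg}), it is enough to show that, for all sufficiently small $t>0$,
\begin{equation}\label{segment}
x\neq\lma\Phi_t(x)+(1-\lma)A^{-1}F(x)\quad\mbox{for }(x,\lma)\in\partial V\times[0,1].
\end{equation}
The case $\lma=1$ of (\ref{segment}) is the claim about fixed points of $\Phi_t$.

Suppose that (\ref{segment}) fails along a sequence $t_n\to0^+$ with $t_n\leq1$. By Lemma \ref{repr}, there are points $x_n\in\partial V$ with
\begin{equation}\label{xn}
x_n=\int_0^\infty S(s)g_n(s)\dd s,\qquad g_n(s)\in\conv F(\Phi_{[0,t_n]}(\{x_n\})).
\end{equation}
Put $\Omega:=\{x_n\}_{n\geq1}$ and $W:=\Phi_{[0,1]}(\Omega)$. Then $\Omega\subset R_\infty(\Omega,\conv F(W))$. Proposition \ref{flow} (iii) and Lemma \ref{cover} with $J=\{\infty\}$ give
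$$
\beta(W)=\beta(\Omega)\leq\beta(F(W))/\omega.
$$
By (H3) this forces $\beta(W)=0$. After passing to a subsequence, we therefore have $x_n\to x_0\in\partial V$.

By (\ref{inverse}), (\ref{xn}) and the convexity of balls,
\begin{align*}
\|x_n-A^{-1}F(x_0)\|&=\Big\|\int_0^\infty S(s)\big[g_n(s)-F(x_0)\big]\dd s\Big\|\\
&\leq\frac1\omega\,\max_{s\in[0,t_n]}\|F(\Phi_s(x_n))-F(x_0)\|.
\end{align*}
The last expression tends to $0$, because $(s,x)\mapsto F(\Phi_s(x))$ is continuous at $(0,x_0)$. Hence $x_0=A^{-1}F(x_0)$. This means that $x_0\in\partial V\cap D(A)$ and $-Ax_0+F(x_0)=0$, contrary to the assumption on $V$. \hfill$\square$

\end{document}
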